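\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wG}{\widehat\Gamma}
\newcommand{\oG}{\Gamma^{\circ}}
\newcommand{\tp}{^{\top}}
\newcommand{\convd}{\stackrel{D}{\longrightarrow}}
\newcommand{\etal}{\textsl{et al.}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\qedd}{\hfill$\square$}

\begin{document}

\title{A fully efficient robust scatter operator:\\ Oracle inequality and applications}
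\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust methods for functional principal components, such as those based on the spatial sign covariance operator, give up efficiency in exchange for protection against heavy tails. We show that in infinite dimension this loss can be avoided. The observations are $X_i=\mu+V_iY_i$, where the location $\mu$ and the scales $V_i>0$ are unknown and unrestricted. The $Y_i$ are Gaussian, or follow a possibly skewed linear model with sub--Gaussian innovations, and their covariance operator has infinite rank. When a fraction $\eps$ of the sample is replaced by outliers, our estimator lies within $O_{\Prob}(\eps\log(1/\eps)+n^{-2/3}\log^4n)$ of the normalized sample covariance operator of the unobserved $Y_i$. It therefore attains the Gaussian efficiency bound at every elliptical distribution of infinite rank, with no moment condition. In finite rank no estimator can match this oracle for non--degenerate scales. As applications, we obtain efficient principal directions and a robust two--sample test with the local power of the corresponding test for Gaussian data.
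\end{abstract}

\section{Introduction}

Curves and images are usually modelled as random elements of a separable Hilbert space $\HH$, and much of their analysis rests on the covariance operator and its eigenfunctions. The sample covariance operator is efficient for Gaussian data. However, one atypical curve can ruin it, and its root--$n$ theory requires fourth moments; see Kokoszka \etal\ (2019) for what happens without them. Robust alternatives include the spherical principal components of Locantore \etal\ (1999) and Gervini (2008), the projection--pursuit estimators of Bali \etal\ (2011), the dispersion operators of Kraus and Panaretos (2012) and the $S$--estimators of Boente and Salibi\'an--Barrera (2015).

The reference model for these procedures is the elliptical family. Boente \etal\ (2014) proved that an elliptical element whose scatter operator $\Gamma$ has infinite rank can be written as $X=\mu+VY$, with $Y$ centred Gaussian with covariance operator $\Gamma$ and $V$ an independent random scale. Only the shape $\Gamma/\tr\Gamma$ is identifiable. Boente, Rodriguez and Sued (2018) found the limit law of the spatial sign covariance operator with estimated location, under an inverse moment condition on $\|X-\mu\|$. From it they derived the limit law of the spherical principal directions and a two--sample test. In their simulations the test kept its level under heavy tails, but on clean data it was much less powerful than the classical test against one of the two families of alternatives. This leaves a basic question. How much accuracy must be given up because the scales are unknown and some curves may be outliers?

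For multivariate data the answer is well understood. Magyar and Tyler (2014) showed that the spatial sign covariance matrix is dominated by the estimator of Tyler (1987), and that its relative efficiency can be close to zero. In dimension $q$, Tyler's estimator inflates the Gaussian variance by the factor $1+2/q$, and Hallin \etal\ (2006) constructed rank estimators that are efficient at a chosen radial density. These procedures are affine equivariant, so they do not carry over to curves: when the dimension exceeds the sample size, affine equivariant scatter statistics are multiples of the sample covariance (Tyler, 2010).

It is also known that the scales become easier to estimate as the dimension grows (D\"umbgen, 1998; El Karoui, 2009). Zhang \etal\ (2016), Goes \etal\ (2020) and Elmerraji \etal\ (2026) study Tyler's estimator and its relatives when the dimension is proportional to the sample size. Under contamination, optimal or nearly optimal rates have been obtained for elliptical vectors by Chen \etal\ (2018) and Novikov (2025), and in dimension--free form, under moment or Gaussian assumptions, by Abdalla and Zhivotovskiy (2022) and Minasyan and Zhivotovskiy (2023). These contamination bounds hold up to constant factors and do not address efficiency. As far as we know, no robust estimator has been shown to be efficient in the functional elliptical model.

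In this paper we show that, to first order, no accuracy has to be given up. Let $\oG$ be the sample covariance operator of the latent elements $Y_1,\dots,Y_n$, normalized to have trace one. It is what one would use if $\mu$ and every $V_i$ were known and there were no outliers. We construct an estimator $\wG$ such that, in Hilbert--Schmidt norm,
\[
\|\wG-\oG\|_{\FF}=O_{\Prob}\big(\eps\log(1/\eps)+n^{-2/3}\log^4n\big),
\]
where $\eps$ is the unknown fraction of outliers. The bound is uniform over all locations, all sequences of scales and all scatter operators of infinite rank. It needs no condition on the decay of the eigenvalues and no symmetry of $Y$. Since the second term is $o(n^{-1/2})$, a single estimator attains the Gaussian efficiency bound at all elliptical distributions of infinite rank. The first term is optimal in the class that we consider.

The construction uses several known devices. One is a regularized Tyler equation (Pascal \etal, 2014; Sun \etal, 2014), which we solve by a convexity argument going back to Barthe (1998). Another is an adaptive cut--off in the spirit of Gervini and Yohai (2002). The bias of a spatial sign is known to be of the order of the inverse effective rank, and Novikov (2025) exploits this after a preliminary whitening. A covariance operator in $\HH$ cannot be whitened, so we learn instead a seminorm of large effective rank. The main new step is a randomized ordering of the curves, combined with a statistic on triples. It removes both the location and the scales without any loss of efficiency.

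Section 2 defines the estimator. Section 3 states the oracle inequality, the efficiency bound and two lower bounds. Section 4 treats principal directions and the two--sample problem. All proofs are in the Appendix.

\section{The scatter operator estimator}

Let $\HH$ be a real separable Hilbert space. For $x,y\in\HH$ put $(x\otimes y)w=\langle y,w\rangle x$ and $x\odot y=(x\otimes y+y\otimes x)/2$. The space of Hilbert--Schmidt operators on $\HH$ is denoted by $\FF$. We write $\|\cdot\|$, $\|\cdot\|_{\FF}$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, also for matrices.

Given observations $X_1,\dots,X_n$, set
\[
K=\lceil n^{1/3}\rceil,\qquad b=K^2,\qquad B=\lceil\log n\rceil,\qquad \eta=1/(50\log n),
\]
and fix a tuning constant $c_\star>0$. Permute the sample at random. Its first $(2B+5)b$ elements form the \textsl{pilot sample}, which is split into $2b$ pairs with differences $R_1,\dots,R_{2b}$, a further $Bb$ pairs with differences $W_1,\dots,W_{Bb}$, and $b$ single observations $X_p$, $p\in\PP$. The remaining $N$ observations form the \textsl{main sample}.

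\begin{itemize}[leftmargin=1em]
\item[] \textbf{Step 1.} Let $\Phi x=(\langle R_k,x\rangle)_{k\le 2b}\in\mathbb R^{2b}$ and $w_j=\Phi W_j$. Divide the $w_j$ into $B$ blocks of size $b$. In each block discard every vector that lies in the span of its predecessors, and let $\JJ$ index the retained vectors. Minimize the convex function
\begin{equation}\label{prog}
r\mapsto\log\det\Big(I+\sum_{j\in\JJ}e^{r_j}w_jw_j\tp\Big)-\frac1{2B}\sum_{j\in\JJ}r_j .
\end{equation}
Let $\Sigma$ be the matrix inside the determinant at the minimizer. Define $A=\Phi^*\Sigma^{-1}\Phi$ and the seminorm $|x|_A=\langle x,Ax\rangle^{1/2}$.

\item[] \textbf{Step 2.} For each $i$ in the main sample compute
\[
D_i=\min_{p\in\PP}|X_i-X_p|_A^2,\qquad T_i=\log D_i+\eta\,\ell_i ,
\]
where the $\ell_i$ are independent draws from the density $e^{-|x|}/2$. Sort the main sample by increasing $T_i$, breaking ties by index.

\item[] \textbf{Step 3.} Let $\TT$ be the set of triples $\tau=(i,j,k)$ of observations in positions $(m,m-l,m-2l)$, for $2K<m\le N$ and $1\le l\le K$. We call $i$ the \textsl{apex} of $\tau$, and write $\Av$ for the average over $\TT$. Put $u=X_i-X_j$ and $v=X_i-X_k$. The triple is \textsl{eligible} if $\langle u,Av\rangle>|u|_A|v|_A/10$, and in that case
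\[
h_\tau=\frac{u\odot v}{\langle u,Av\rangle},\qquad q_\tau=\frac{\|u\|\,\|v\|}{\langle u,Av\rangle}.
\]
Otherwise $h_\tau=0$ and $q_\tau=0$.

\item[] \textbf{Step 4.} Let $\bar q(x)=\Av\,q_\tau\ind(q_\tau\le x)$. Call $x$ \textsl{admissible} if $\bar q(x)>0$ and
\[
\Av\exp\left\{\frac{q_\tau\ind(q_\tau\le x)}{c_\star\,\bar q(x)}\right\}\le2 .
\]
Let $\widehat x$ be the largest admissible value among the $q_\tau$, and define
\[
S=\Av\,h_\tau\ind(q_\tau\le\widehat x),\qquad \wG=S/\tr S .
\]
\end{itemize}
We put $\wG=0$ if $N\le 2K$, if no value is admissible or if $\tr S\le0$.

\subsection{Some general comments}

The estimator is invariant under translations and changes of scale, and equivariant under unitary transformations. It needs no basis, no estimator of location and no knowledge of $\eps$. Its computation involves one convex program, one sorting and about $n^{4/3}$ triples.

The idea is as follows. Step 1 produces a seminorm to which about $b$ directions contribute evenly. After rescaling $A$, we then have $|Y_i|_A\approx1$ and $\langle Y_i,AY_j\rangle\approx0$ for $i\ne j$. Hence $D_i$ is nearly an increasing function of $V_i$, and Step 2 sorts the curves by scale. The noise $\eta\ell_i$ prevents the order from carrying much information about the $Y_i$. In a typical triple the ratios $V_j/V_i$ and $V_k/V_i$ are bounded, and
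\[
h_\tau\approx\big(Y_i-(V_j/V_i)Y_j\big)\odot\big(Y_i-(V_k/V_i)Y_k\big).
\]
This is $Y_i\otimes Y_i$ plus products of different observations, which average out. Pairs would not work in the same way, because $u\otimes u$ contains $Y_j\otimes Y_j$ with a weight that depends on the scales. Step 4 removes the outliers that are large enough to matter.

\section{Asymptotic results}

We make the following assumptions.
\begin{enumerate}
\item[\textbf{A.1}] $X_i=\mu+V_iY_i$ for $i\notin\OO$, where $\mu\in\HH$, $V_i>0$ and $\OO\subset\{1,\dots,n\}$ has at most $\eps n$ elements. The $Y_1,\dots,Y_n$ are independent copies of $Y$. The scales, the set $\OO$ and the outliers $(X_i)_{i\in\OO}$ are jointly independent of $(Y_1,\dots,Y_n)$, and otherwise arbitrary.
\item[\textbf{A.2}] $Y=\sum_{k\ge1}\zeta_kf_k$, where $f_k\in\HH$ and the $\zeta_k$ are independent with $\E\zeta_k=0$, $\E\zeta_k^2=1$ and $\E\exp(\zeta_k^2/\kappa^2)\le2$. The covariance operator $\Gamma=\sum_kf_k\otimes f_k$ has trace one and infinite rank.
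\end{enumerate}
Gaussian elements satisfy \textbf{A.2} with $\kappa=2$, once their trace is absorbed into the scales. Thus all elliptical distributions of infinite rank with no atom at $\mu$ are included. More generally, the $\zeta_k$ may be skewed and the $f_k$ need not be orthogonal. The scales may be dependent, and they may be arbitrarily heavy tailed or concentrated near zero. Conditionally on the number of outliers, Huber's gross error model satisfies \textbf{A.1}. Define
\[
S^\circ=\frac1n\sum_{i=1}^nY_i\otimes Y_i,\qquad \oG=\frac{S^\circ}{\tr S^\circ},\qquad \delta_n=n^{-2/3}\log^4n .
\]

\head{Theorem 3.1.} \textsl{For each $\kappa$ there is $c_0$ such that, for each $c_\star\ge c_0$, there are positive constants $\eps_0$, $n_0$ and $C$, depending only on $\kappa$ and $c_\star$, with the following property. Assume \textbf{A.1} and \textbf{A.2} with $\eps\le\eps_0$, and let $n\ge n_0$ and $1\le t\le\sqrt n$.
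\begin{enumerate}[label=\alph*)]
\item With probability at least $1-Ct^{-2}$,
\[
\|\wG-\oG\|_{\FF}\le C\big\{\eps\log(1/\eps)+t\,\delta_n\big\}.
\]
\item If $\eps=0$ and $L$ is any bounded operator on $\HH$, then with probability at least $1-Ct^{-2}$,
\[
\|L(\wG-\oG)L^*\|_{\FF}\le C\,t\,\delta_n\tr(L\Gamma L^*).
\]
\end{enumerate}}

From now on $c_\star\ge c_0$ is fixed. We denote by $\lambda_1\ge\lambda_2\ge\dots>0$ the positive eigenvalues of $\Gamma$, and by $\phi_1,\phi_2,\dots$ the corresponding eigenfunctions.

\head{Remark 3.1.} For elliptical data the constants do not depend on the distribution at all. The proof only uses that the rank of $\Gamma$ is at least $3b$, so it also covers vectors of dimension larger than a multiple of $n^{2/3}$, whatever their condition number. Part b) says that the approximation holds in every direction, however small its variance. For instance, it gives $\langle(\wG-\oG)\phi_j,\phi_k\rangle=O_{\Prob}(\delta_n\sqrt{\lambda_j\lambda_k})$, even when $j$ and $k$ depend on $n$. The operator $\wG$ may have small negative eigenvalues. Its positive part also satisfies a), being its projection onto a closed convex cone that contains $\oG$.

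\medskip
Let $\psi(Y)=Y\otimes Y-\|Y\|^2\,\Gamma$, and let $U$ be a centred Gaussian element of $\FF$ with the same covariance operator as $\psi(Y)$.

\head{Corollary 3.1.} \textsl{Assume \textbf{A.1} and \textbf{A.2}, with a fixed law for $Y$ and with $\eps=o(n^{-1/2}/\log n)$. Then
\[
\sqrt n\,(\wG-\Gamma)=\frac1{\sqrt n}\sum_{i=1}^n\psi(Y_i)+o_{\Prob}(1)\convd U\quad\text{in }\FF .
\]
If instead the $Y_i$ are Gaussian with a covariance operator $\Gamma_n$ of trace one and infinite rank, and $\|\Gamma_n-\Gamma\|_1\to0$, then $\sqrt n(\wG-\Gamma_n)\convd U$, with $U$ computed at $Y\sim N(0,\Gamma)$.}

\medskip
The next result says that this limit cannot be improved. Let $\mathcal M$ be the space of operators $H=\sum_{j,k}H_{jk}\,\phi_j\otimes\phi_k$ whose matrix is symmetric with finitely many non--zero entries. For $H\in\mathcal M$ and large $n$, let $\Gamma_{n,H}$ be the multiple of $\Gamma^{1/2}(I+n^{-1/2}H)\Gamma^{1/2}$ with trace one. Let $\Prob_{n,H}$ be the law of the sample when $\eps=0$, the $V_i$ are i.i.d.\ with a given law, and the $Y_i$ are Gaussian with covariance operator $\Gamma^{1/2}(I+n^{-1/2}H)\Gamma^{1/2}$. An estimator $\widetilde\Gamma_n$ is \textsl{regular} if, under $\Prob_{n,H}$, $\sqrt n(\widetilde\Gamma_n-\Gamma_{n,H})$ has a limit law in $\FF$ that does not depend on $H$.

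\head{Theorem 3.2.} \textsl{Let $Y$ be Gaussian with $\Gamma$ of infinite rank, and let the law of the scales be arbitrary.
\begin{enumerate}[label=\alph*)]
\item The estimator $\wG$ is regular, with limit $U$.
\item The limit of any regular estimator is distributed as $U+U'$, with $U'$ independent of $U$.
\item For any estimator $\widetilde\Gamma_n$ and any bounded, continuous, non--decreasing $\rho\ge0$,
\[
\sup_{\mathcal I\subset\mathcal M\ \mathrm{finite}}\ \liminf_{n\to\infty}\ \max_{H\in\mathcal I}\ \E_{n,H}\,\rho\big(\sqrt n\,\|\widetilde\Gamma_n-\Gamma_{n,H}\|_{\FF}\big)\ \ge\ \E\,\rho(\|U\|_{\FF}),
\]
with equality for $\wG$.
\end{enumerate}
Parts b) and c) hold even for randomized estimators that are given $\mu$ and all the $V_i$.}

\medskip
Neither the rank condition nor the contamination term in Theorem 3.1 can be removed.

\head{Proposition 3.1.} \textsl{
\begin{enumerate}[label=\alph*)]
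\item Let $Y$ be Gaussian with $\Gamma$ of finite rank at least $2$. Let $\eps=0$ and let the $V_i$ be i.i.d.\ and non--degenerate. Then no estimator satisfies $\|\widetilde\Gamma_n-\oG\|_{\FF}=o_{\Prob}(n^{-1/2})$.
\item For every $n$, every $0<\eps\le e^{-2}$ and every estimator $\widetilde\Gamma_n$, there is a model satisfying \textbf{A.1} and \textbf{A.2} with $\kappa=2$ under which $\|\widetilde\Gamma_n-\Gamma\|_{\FF}\ge\eps\log(1/\eps)/40$ with probability at least $1/4$.
\end{enumerate}}

\head{Remark 3.2.} The lower bound in b) uses non--Gaussian innovations, and we do not claim that the logarithm is needed for elliptical data. Theorem 3.1 concerns completely observed curves, without additive measurement error, and outliers that are not chosen after inspecting the clean $Y_i$. We have not optimized $\eps_0$. The sizes $K$, $b$ and $B$ were chosen to keep the proof short. They require very large samples, and we make no claim about small ones.

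\section{Applications}

\subsection{Efficient estimation of the principal directions}

Let $\widehat\lambda_j$ be the $j$--th largest eigenvalue of $\wG$, and let $\widehat\phi_j$ be a corresponding unit eigenfunction with $\langle\widehat\phi_j,\phi_j\rangle\ge0$. Below, the $Z_k$ and $Z_{jk}$ are independent standard normal variables.

\head{Proposition 4.1.} \textsl{Under the assumptions of the first part of Corollary 3.1, let $\lambda_j$ be simple. Then
\[
\sqrt n(\widehat\lambda_j-\lambda_j)\convd\langle U\phi_j,\phi_j\rangle,\qquad
\sqrt n(\widehat\phi_j-\phi_j)\convd\sum_{k\ne j}\frac{\langle U\phi_j,\phi_k\rangle}{\lambda_j-\lambda_k}\,\phi_k .
\]
When $Y$ is Gaussian, the first limit has variance $2\lambda_j^2(1-2\lambda_j+\sum_k\lambda_k^2)$, the second is distributed as
\begin{equation}\label{effdir}
\sum_{k\ne j}\frac{\sqrt{\lambda_j\lambda_k}}{\lambda_j-\lambda_k}\,Z_k\,\phi_k ,
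\end{equation}
and both estimators are efficient in the sense of Theorem 3.2.}

\medskip
Thus both the directions and the proportions of variability that they explain are estimated consistently, without any symmetry. For elliptical data, no regular estimator of a principal direction is asymptotically better than $\widehat\phi_j$.

We now compare $\widehat\phi_j$ with the spherical principal direction $\widehat\phi_j^{\,S}$, the $j$--th eigenfunction of $n^{-1}\sum_i(X_i-\mu)\otimes(X_i-\mu)/\|X_i-\mu\|^2$. Under the conditions of Boente, Rodriguez and Sued (2018), estimating $\mu$ does not change its limit law for elliptical data. The following computation is the functional analogue of one in Magyar and Tyler (2014). Put
\[
\Lambda_{jk}(s)=\frac{\prod_l(1+2s\lambda_l)^{-1/2}}{(1+2s\lambda_j)(1+2s\lambda_k)},\qquad
e_{jk}=\frac{\big(\int_0^\infty\Lambda_{jk}(s)\,ds\big)^2}{\int_0^\infty s\,\Lambda_{jk}(s)\,ds}.
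\]

\head{Proposition 4.2.} \textsl{Let $Y$ be Gaussian with $\Gamma$ of infinite rank, let $\eps=0$ and let $\lambda_j$ be simple. The limit of $\sqrt n(\widehat\phi_j^{\,S}-\phi_j)$ is (\ref{effdir}) with $Z_k$ replaced by $Z_k/\sqrt{e_{jk}}$. One always has $e_{jk}<1$, and $e_{23}$ can be arbitrarily close to $0$.}

\medskip
For Brownian motion, $\E\exp(-s\|Y\|^2)=(\cosh\sqrt{2s})^{-1/2}$ before normalization, and $e_{jk}$ does not depend on the normalization. As $j,k\to\infty$, the two integrals tend to $5.563$ and $67.83$ approximately, and $e_{jk}$ tends to about $0.456$. In these coordinates the spherical estimator needs more than twice as many curves as $\widehat\phi_j$, asymptotically.

\subsection{A test for proportionality of two scatter operators}

Consider two independent elliptical samples of sizes $n_1$ and $n_2$, and put $n=n_1+n_2$. Their locations and scale distributions are arbitrary and may differ. Let $\Gamma_1$ and $\Gamma_2$ be their scatter operators, of infinite rank and normalized to trace one. Proportionality of the scatter operators is then the hypothesis $H_0:\Gamma_1=\Gamma_2$. We use the statistic
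\[
\mathcal W_n=\frac{n_1n_2}{n}\,\|\wG_1-\wG_2\|_{\FF}^2 .
\]
Let $\widetilde\lambda=(\widetilde\lambda_k)$ be the positive eigenvalues of $(n_1\wG_1+n_2\wG_2)/n$, rescaled to add up to one. We reject $H_0$ when $\mathcal W_n$ exceeds the $(1-\alpha)$--quantile, given the data, of
\[
\mathcal U(\widetilde\lambda)=2\sum_{j<k}\widetilde\lambda_j\widetilde\lambda_kZ_{jk}^2+2\sum_j\widetilde\lambda_j^2\Big(Z_{jj}-\sum_k\widetilde\lambda_kZ_{kk}\Big)^2 .
\]
This quantile can be obtained by simulation. The \textsl{oracle test} is defined in the same way from $\oG_1$ and $\oG_2$, that is, from the latent Gaussian samples.

\head{Proposition 4.3.} \textsl{Let both samples satisfy \textbf{A.1} with Gaussian $Y$ and $\eps=o(n^{-1/2}/\log n)$, and let $n_1/n$ converge to a point of $(0,1)$.
\begin{enumerate}[label=\alph*)]
\item Suppose that $\Gamma_1$ and $\Gamma_2$, which may depend on $n$, converge in trace norm to an operator $\Gamma$ of infinite rank, and that $(n_1n_2/n)^{1/2}(\Gamma_1-\Gamma_2)\to\Theta$ in $\FF$. Then the rejection probabilities of the test and of the oracle test both tend to $\Prob(\|U+\Theta\|_{\FF}^2>u_\alpha)$, where $u_\alpha$ is the $(1-\alpha)$--quantile of $\|U\|^2_{\FF}$. In particular, the asymptotic level is $\alpha$.
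\item If $\Gamma_1\neq\Gamma_2$ are fixed, the rejection probability tends to one.
\end{enumerate}}

\head{Remark 4.1.} The contamination used in the simulations of Boente, Rodriguez and Sued (2018) multiplies a random tenth of the curves by the absolute value of a Cauchy variable. It therefore satisfies \textbf{A.1} with $\eps=0$. For Gaussian curves contaminated in this way, Proposition 4.3 shows that there is no loss of asymptotic power.

\section*{Appendix}

Throughout, $C$ and $c$ are positive constants that depend only on $\kappa$ and $c_\star$, and $n$ is large in terms of them. In Lemma 1 and in the proof of Theorem 3.1 we condition on the scales, on $\OO$ and on the outliers, and treat them as fixed. An index outside $\OO$ is called \textsl{clean}, and so is a difference of two clean observations. Note that a clean difference $X_s-X_{s'}$, divided by $(V_s^2+V_{s'}^2)^{1/2}$, satisfies \textbf{A.2} with the same $\Gamma$ and $\kappa$.

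We use the Hanson--Wright inequality (Rudelson and Vershynin, 2013, Theorem 1.1). If $\zeta=(\zeta_k)$ is as in \textbf{A.2} and $Q$ is a symmetric trace class matrix, then
\begin{equation}\label{HW}
\Prob\big(|\zeta\tp Q\zeta-\tr Q|>x\big)\le2\exp\big\{-c\min(x^2/\|Q\|_{\FF}^2,\ x/\|Q\|)\big\}.
\end{equation}
The case of infinite sequences follows by truncation. In particular, the $L^p$ norm of $\zeta\tp Q\zeta-\tr Q$ is at most $C_p\|Q\|_{\FF}$, and there is $\kappa_0=\kappa_0(\kappa)$ such that
\begin{equation}\label{expm}
\E\exp(2\|LY\|^2/\kappa_0)\le2\qquad\text{whenever }\tr(L\Gamma L^*)=1 .
\end{equation}
Linear forms in $\zeta$ are sub--Gaussian, with constant at most $C$ times their standard deviation. We also use the elementary inequality
\begin{equation}\label{young}
y\le\log(1/a)+a\,e^y,\qquad y\in\mathbb R,\ a>0 .
\end{equation}

\head{Lemma 1.} \textsl{The function (\ref{prog}) has a unique minimizer. If \textbf{A.1} and \textbf{A.2} hold with $\eps\le1/16$, then with probability at least $1-1/n$ the matrix $M=(\langle f_k,Af_l\rangle)_{k,l}$ satisfies $0<\|M\|\le C\tr(M)/b$.}

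\pf{Proof.} By the Cauchy--Binet formula, the determinant in (\ref{prog}) equals
\[
\sum_{\mathcal S\subset\JJ}g_{\mathcal S}\exp\Big(\sum_{j\in\mathcal S}r_j\Big),
\]
where $g_{\mathcal S}\ge0$ is the Gram determinant of $(w_j)_{j\in\mathcal S}$. It is positive for the empty set and for singletons, so (\ref{prog}) is strictly convex. It is also positive for every set of retained indices from a single block. Hence the log--determinant is at least the sum of $\max(r_j,0)$ over any one block, minus a term that does not depend on $r$. Averaging over the $B$ blocks shows that (\ref{prog}) is at least $(2B)^{-1}\sum_j|r_j|$ minus such a term. So a unique minimizer exists. At the minimizer $e^{r_j}w_j\tp\Sigma^{-1}w_j=1/(2B)$, which is a regularized Tyler equation. It implies
\begin{equation}\label{cert}
\sum_{j\in\JJ}\frac{(y\tp w_j)^2}{w_j\tp\Sigma^{-1}w_j}\le2B\,y\tp\Sigma y\qquad\text{for all }y\in\mathbb R^{2b}.
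\end{equation}

By Hoeffding's inequality for sampling without replacement, with probability at least $1-2e^{-cb}$ at least $3b/2$ of the $R_k$ are clean, and the number $m$ of clean $W_j$ is at least $3Bb/4$. We condition on such a permutation.

We need a general position property. Let $Y$ satisfy \textbf{A.2}, let $L$ be a bounded linear map and let $\mathcal V$ be a fixed finite--dimensional subspace with $\dim\mathcal V+p\le\operatorname{rank}(L\Gamma L^*)$. The projection of $LY$ onto $\mathcal V^\perp$ has a covariance operator of rank at least $p$. So there are $p$ uncorrelated standardized linear functionals of $Y$ that vanish when $LY\in\mathcal V$. Their sum of squares is $\zeta\tp Q\zeta$, with $Q$ an orthogonal projection of rank $p$. By (\ref{HW}), $\Prob(LY\in\mathcal V)\le2e^{-cp}$.

Apply this with $L=I$ and $p=b$ to each clean $R_k$, given its predecessors. Outside an event of probability $Cne^{-cb}$, the clean $R_k$ are linearly independent. They lie in $(\ker\Gamma)^\perp$, so $\Phi\Gamma\Phi^*=(\langle R_k,\Gamma R_l\rangle)$ has rank $d\ge3b/2$. Now condition on the $R_k$, and apply the property with $L=\Phi$ and $p=\lfloor b/2\rfloor$. Outside another such event, every clean $w_j$ is retained.

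Write $\Phi\Gamma\Phi^*=FF\tp$, with $F$ of size $2b\times d$. Each clean $w_j$ is a positive multiple of $Fz_j$, where the $z_j\in\mathbb R^d$ are independent, centred, isotropic and sub--Gaussian with constant $C$. Since $m\ge3Bd/8$ and $B\to\infty$, with probability at least $1-Ce^{-cm}$ we have
\begin{equation}\label{net}
\Big\|\frac1m\sum_jz_jz_j\tp\Big\|\le2,\qquad \inf_{\|y\|=1}\frac1m\sum_j|y\tp z_j|\ge c_1 ,
\end{equation}
for some $c_1=c_1(\kappa)>0$. The first bound is the usual covariance estimate for independent isotropic sub--Gaussian vectors (Vershynin, 2018, Theorem 4.6.1). For the second, H\"older's inequality gives $\E|y\tp z_j|\ge\{\E(y\tp z_j)^4\}^{-1/2}\ge4c_1$. By Hoeffding's inequality, the average is at least $3c_1$ at all points of a $c_1$--net of the sphere of size at most $(3/c_1)^d$. By the first bound, the average is a $\sqrt2$--Lipschitz function of $y$, and the second bound follows.

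The matrix $M_0=F\tp\Sigma^{-1}F$ has the same non--zero eigenvalues as $M$. Let $y_0$ be a leading unit eigenvector of $M_0$. Take $y=\Sigma^{-1}Fy_0$ in (\ref{cert}) and keep only the clean terms. The Cauchy--Schwarz inequality and (\ref{net}) give
\[
2B\ \ge\ \|M\|\sum_j\frac{(y_0\tp z_j)^2}{z_j\tp M_0z_j}\ \ge\ \|M\|\,\frac{(\sum_j|y_0\tp z_j|)^2}{\sum_jz_j\tp M_0z_j}\ \ge\ \|M\|\,\frac{c_1^2\,m}{2\tr M}.
\]
Since $m\ge3Bb/4$, the lemma follows. \qedd

\medskip
The second lemma is deterministic and describes Step 4.

\head{Lemma 2.} \textsl{Let $\kappa_1>0$ and $c_\star\ge16\kappa_1$. Let $\GG\subset\TT$ satisfy
\[
\Av\,\ind_{\GG^c}\le a,\qquad \Av\,\ind_{\GG}\,q_\tau\ge1/2,\qquad \Av\,\ind_{\GG}\,e^{q_\tau/\kappa_1}\le7 .
\]
If $a>0$ is small enough in terms of $\kappa_1$ and $c_\star$, then $\widehat x$ exists and
\[
\Av\,\ind_{\GG}\ind(q_\tau>\widehat x)\le7a^2,\qquad \Av\,\ind_{\GG}\,q_\tau\ind(q_\tau>\widehat x)\le14\kappa_1a,
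\]
\[
\Av\,\ind_{\GG^c}\,q_\tau\ind(q_\tau\le\widehat x)\le14\kappa_1c_\star\,a\{\log(1/a)+2\}.
\]}

\pf{Proof.} Put $x_0=2\kappa_1\log(1/a)$. For $q\ge0$ we have $\ind(q>x_0)\le a^2e^{q/\kappa_1}$ and
\[
q\,\ind(q>x_0)\le2\kappa_1e^{q/(2\kappa_1)}e^{(q-x_0)/(2\kappa_1)}=2\kappa_1a\,e^{q/\kappa_1}.
\]
So the first two bounds hold with $x_0$ in place of $\widehat x$. It follows that $\bar q(x_0)\ge1/4$, and so $c_\star\bar q(x_0)\ge4\kappa_1$. By Jensen's inequality, the average in the definition of admissibility is at most $7^{1/4}+a\,e^{x_0/(4\kappa_1)}=7^{1/4}+\sqrt a\le2$ at $x_0$. Thus the largest $q_\tau$ not exceeding $x_0$ is admissible, and $q_\tau>\widehat x$ implies $q_\tau>x_0$. This proves the first two bounds.

Let $\widehat q=\bar q(\widehat x)$. Applying (\ref{young}) to $y=q_\tau\ind(q_\tau\le\widehat x)/(c_\star\widehat q)$, we get
\[
\Av\,\ind_{\GG^c}\,q_\tau\ind(q_\tau\le\widehat x)\le c_\star\widehat q\,a\{\log(1/a)+2\}\le\widehat q/2 .
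\]
Since $\Av\,\ind_{\GG}\,q_\tau\le7\kappa_1$, this gives $\widehat q\le14\kappa_1$, and the last bound follows. \qedd

\pf{Proof of Theorem 3.1.} Take $c_0=160\kappa_0$. Multiplying $A$ by a positive number changes neither the order nor $\wG$. So, on the event of Lemma 1, we may assume that $\tr M=1$. Then $\|M\|\le C/b$ and $\|M\|_{\FF}^2\le C/b$. Put
\[
\Delta=C_1b^{-1/2}\log n,\qquad \gamma=b^{-1/2}\log^2n ,
\]
where $C_1$ is a large constant. Note that $\Delta/\eta\le C\gamma$ and $\gamma^2\le\delta_n$.

Fix $L$ with $\tr(L\Gamma L^*)=1$. This is no restriction, since b) is homogeneous in $L$ and is trivial when $L\Gamma L^*=0$. For trace class $\Upsilon$, define the Hilbertian seminorm
\[
\|\Upsilon\|_L^2=\|L\Upsilon L^*\|_{\FF}^2+\{\tr(L\Upsilon L^*)\}^2 .
\]
It satisfies $\|\Upsilon\|_L\le\sqrt2\,\|L\Upsilon L^*\|_1$ and $\|x\odot y\|_L\le\sqrt2\,\|Lx\|\|Ly\|$.

We shall use three counting facts. Each observation belongs to at most $3K$ triples. Each pair of observations belongs to at most $3$ triples. Finally, $|\TT|=(N-2K)K$.

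\medskip\noindent\textsl{(i) The order.} Let $V_*$ be the smallest scale among the clean indices of $\PP$, and let $\beta=\min_{p\in\PP}|X_p-\mu|_A$. Let $\mathcal E_0$ be the event that the bound of Lemma 1 holds, that $\PP$ contains one of the $\lceil2n\log n/b\rceil$ clean indices with smallest scales, and that $|Y_p|_A^2\le2$ for all clean $p\in\PP$. The second condition fails with probability at most $(1-2\log n/b)^b\le n^{-2}$, and the third is controlled by (\ref{HW}). So $\Prob(\mathcal E_0^c)\le C/n$. On $\mathcal E_0$ we have $\beta^2\le2V_*^2$, and at most $2n\log n/b$ clean indices have $V_i<V_*$.

For a clean $i$ in the main sample, let $\mathcal B_i$ be the event
\[
\big|\,|Y_i|_A^2-1\big|\le\Delta\qquad\text{and}\qquad|\langle Y_i,A(X_p-\mu)\rangle|\le\Delta\,|X_p-\mu|_A\quad\text{for all }p\in\PP .
\]
For fixed $x$, the linear form $\langle Y,Ax\rangle$ has variance at most $\|M\|\,|x|_A^2$. Hence, given the permutation and the pilot sample, $\mathcal B_i$ fails with probability at most $n^{-4}$ on $\mathcal E_0$. On $\mathcal B_i$, the ratio of $|X_i-X_p|_A^2$ to $V_i^2+|X_p-\mu|_A^2$ lies in $[1-2\Delta,1+2\Delta]$ for every $p\in\PP$, whether clean or not. Therefore
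\begin{equation}\label{logD}
|\log D_i-\theta_i|\le3\Delta,\qquad\text{where }\theta_i=\log(V_i^2+\beta^2).
\end{equation}
Let $\mathcal E_1$ be the event that $\mathcal E_0$ holds and that, for all clean $i$ in the main sample, $\mathcal B_i$ holds and $|T_i-\theta_i|\le1/10$. Since $\Prob(|\ell_i|>3\log n)=n^{-3}$, we have $\Prob(\mathcal E_1^c)\le C/n$.

Call a triple $(i,j,k)$ \textsl{good} if its three indices are clean and $V_i\ge V_*$. Let $\GG$ be the set of good triples. On $\mathcal E_1$,
\begin{equation}\label{frac}
\Av\,\ind_{\GG^c}\le a:=C_2(\eps+b^{-1}\log n),
\end{equation}
where we take $C_2$ so large that also $2K/N\le a$. In a good triple $T_j\le T_i$, so that
\[
V_j^2\le e^{1/5}(V_i^2+\beta^2)\le3e^{1/5}V_i^2\le4V_i^2 ,
\]
and the same holds for $k$. Thus $\alpha_j=V_j/V_i$ and $\alpha_k=V_k/V_i$ lie in $(0,2]$.

\medskip\noindent\textsl{(ii) The law of the data given the order.} Let $\mathcal K$ be the $\sigma$--field generated by the permutation, the pilot sample, the $T_i$ and the indicators of the $\mathcal B_i$. The event $\mathcal E_1$, the triples and the set $\GG$ are $\mathcal K$--measurable. Given the permutation and the pilot sample, the pairs $(Y_i,\ell_i)$ of the main sample are independent, and $T_i$ and $\mathcal B_i$ depend only on the $i$--th pair. So the clean $Y_i$ of the main sample are independent given $\mathcal K$.

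On $\mathcal E_1$, the conditional law of $Y_i$ has a density $\pi_i$ with respect to the law of $Y$. This density is proportional to $\ind_{\mathcal B_i}\exp(-|T_i-\log D_i|/\eta)$, where $\mathcal B_i$ and $D_i$ are regarded as functions of $Y_i$. By (\ref{logD}), the exponential varies over $\mathcal B_i$ by a factor of at most $e^{6\Delta/\eta}$. Consequently
\begin{equation}\label{tilt}
\pi_i\le2,\qquad\E\{\pi_i(Y)-1\}^2\le C\gamma^2 .
\end{equation}
In what follows $\widetilde\E$ denotes expectation given $\mathcal K$, on $\mathcal E_1$. The \textsl{size} of a random operator $\Upsilon$ means $(\widetilde\E\|\Upsilon\|_L^2)^{1/2}$.

\medskip\noindent\textsl{(iii) The good triples.} Let $\mathcal E_2$ be the event that $|\,|Y_s|_A^2-1|\le\Delta$ and $|\langle Y_s,AY_{s'}\rangle|\le\Delta$ for all distinct clean $s,s'$ in the main sample. By (\ref{HW}), $\Prob(\mathcal E_0\setminus\mathcal E_2)\le C/n$. We do not condition on $\mathcal E_2$. For $\tau=(i,j,k)\in\GG$ put
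\[
P_\tau=(Y_i-\alpha_jY_j)\odot(Y_i-\alpha_kY_k),\qquad
\Delta_\tau=\langle Y_i-\alpha_jY_j,\,A(Y_i-\alpha_kY_k)\rangle-1 .
\]
On $\mathcal E_1\cap\mathcal E_2$ we have $|\Delta_\tau|\le9\Delta$, and the squared $A$--seminorms of both factors are at most $5+9\Delta$. So every good triple is eligible, $h_\tau=P_\tau/(1+\Delta_\tau)$, and
\begin{equation}\label{qb}
q_\tau\le10\max(\|Y_i\|^2,\|Y_j\|^2,\|Y_k\|^2).
\end{equation}
Moreover,
\begin{equation}\label{dec}
h_\tau-Y_i\otimes Y_i=\Xi_\tau-P_\tau\Delta_\tau+\frac{P_\tau\Delta_\tau^2}{1+\Delta_\tau},
\end{equation}
where $\Xi_\tau=-\alpha_jY_i\odot Y_j-\alpha_kY_i\odot Y_k+\alpha_j\alpha_kY_j\odot Y_k$. We bound the averages of the three terms in turn.

For the first term, write $\sum_{\GG}\Xi_\tau=\sum_{s<s'}c_{ss'}Y_s\odot Y_{s'}$. The coefficients are $\mathcal K$--measurable and bounded by $12$, and each index occurs in at most $4K$ non--zero terms. Let $\nu_s=\widetilde\E Y_s=\E[Y\{\pi_s(Y)-1\}]$. By (\ref{tilt}), $\|L\nu_s\|\le C\gamma$. Substitute $Y_s=(Y_s-\nu_s)+\nu_s$. The terms with two centred factors are pairwise orthogonal, so their sum has size at most $C\sqrt{nK}$. The terms with one centred factor form a sum of at most $n$ independent centred elements, each of size at most $CK\gamma$. The remaining terms add up to at most $CnK\gamma^2$. Hence $\Av\,\ind_{\GG}\Xi_\tau$ has size at most
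\[
C\big\{(nK)^{-1/2}+\gamma n^{-1/2}+\gamma^2\big\}\le C\delta_n .
\]

For the second term, we first fix $\alpha_j,\alpha_k$ and compute under the original law of $(Y_i,Y_j,Y_k)$. Stack their innovations into one sequence $\zeta$. The linear maps taking $\zeta$ to the coefficient sequences of $Y_i-\alpha_jY_j$ and $Y_i-\alpha_kY_k$ have norm at most $\sqrt5$. Therefore $\Delta_\tau=\zeta\tp Q\zeta-\tr Q$, with $Q$ symmetric, $\|Q\|\le5\|M\|$ and $\|Q\|_{\FF}\le5\|M\|_{\FF}$. In the same way, for a self--adjoint $\Upsilon$ with $\|\Upsilon\|\le1$ we have $\tr(\Upsilon LP_\tau L^*)=\zeta\tp Q'\zeta$, with $Q'$ symmetric and $\|Q'\|_1\le5\tr(L\Gamma L^*)=5$. By independence of the $\zeta_s$,
\[
\E\big[\Delta_\tau\,\zeta\tp Q'\zeta\big]=2\tr(QQ')+\sum_s(\E\zeta_s^4-3)\,Q_{ss}Q'_{ss}.
\]
This is at most $C\|Q\|\|Q'\|_1\le C/b$ in absolute value. By duality, $\|\E P_\tau\Delta_\tau\|_L\le C/b$.

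By (\ref{HW}) and (\ref{expm}), $\E\|P_\tau\|_L^8\le C$ and $\E\Delta_\tau^8\le Cb^{-4}$. The same bounds hold for $\widetilde\E$, because $\pi_i\pi_j\pi_k\le8$. By (\ref{tilt}), the $L^2$ norm of $\pi_i\pi_j\pi_k-1$ is at most $C\gamma$. So the Cauchy--Schwarz inequality gives
\[
\|\widetilde\E P_\tau\Delta_\tau\|_L\le C/b+C\gamma b^{-1/2}\le C\delta_n .
\]
Each triple meets at most $9K$ triples, and disjoint triples are conditionally independent. Hence the conditionally centred part of $\Av\,\ind_{\GG}P_\tau\Delta_\tau$ has size at most $C(nb)^{-1/2}$.

On $\mathcal E_2$, the third term in (\ref{dec}) has seminorm at most $2\|P_\tau\|_L\Delta_\tau^2$. This variable has conditional $L^2$ norm at most $C/b$. Combining the three bounds with Markov's inequality, we get
\begin{equation}\label{goodb}
\big\|\Av\,\ind_{\GG}(h_\tau-Y_i\otimes Y_i)\big\|_L\le C\,t\,\delta_n
\end{equation}
outside an event of probability at most $Ct^{-2}$. Here and below we use that $1/n\le t^{-2}$.

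\medskip\noindent\textsl{(iv) Comparison with the oracle.} By (\ref{expm}) and Chebyshev's inequality, with probability at least $1-C/n$,
\begin{equation}\label{emp}
\frac1N\sum_{i\ \mathrm{main}}e^{\|LY_i\|^2/\kappa_0}\le2,\qquad \frac34\le\tr(LS^\circ L^*)\le\frac54 .
\end{equation}
Let $K\omega_i$ be the number of good triples with apex $i$. Then $0\le\omega_i\le1$ and
\[
\Av\,\ind_{\GG}\,Y_i\otimes Y_i=\frac1{N-2K}\sum_{i\ \mathrm{main}}\omega_i\,Y_i\otimes Y_i .
\]
By (\ref{frac}), $\sum_i(1-\omega_i)\le2aN$. So (\ref{young}) and (\ref{emp}) give
\[
\frac1N\sum_{i\ \mathrm{main}}(1-\omega_i)\|LY_i\|^2\le2\kappa_0\,a\{\log(1/a)+1\}.
\]
Replacing $N-2K$ by $N$ costs at most $Ca$ in seminorm. The difference between $N^{-1}\sum_{i\ \mathrm{main}}Y_i\otimes Y_i$ and $S^\circ$ is centred, and its second moment is at most $C(1/N-1/n)\le C\delta_n^2$. Finally, $a\log(1/a)\le C\{\eps\log(1/\eps)+\delta_n\}$. Together with (\ref{goodb}), these facts show that with probability at least $1-Ct^{-2}$,
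\begin{equation}\label{main}
\big\|\Av\,\ind_{\GG}h_\tau-S^\circ\big\|_L\le C\big\{\eps\log(1/\eps)+t\,\delta_n\big\}.
\end{equation}

\medskip\noindent\textsl{(v) The cut--off.} We work on the intersection of the above events, for $L=I$ and, in part b), also for the given $L$. If $\eps_0$ is small and $n$ is large, the right side of (\ref{main}) is at most $1/4$ for all $t\le\sqrt n$. Since $\|h_\tau\|_1\le q_\tau$, it follows that
\[
\Av\,\ind_{\GG}\,q_\tau\ge\tr\Av\,\ind_{\GG}h_\tau\ge1/2 .
\]
With $\kappa_1=10\kappa_0$, (\ref{qb}) and (\ref{emp}) give $\Av\,\ind_{\GG}e^{q_\tau/\kappa_1}\le6N/(N-2K)\le7$. So Lemma 2 applies, and
\[
\|S-\Av\,\ind_{\GG}h_\tau\|_1\le C\,a\log(1/a).
\]
Hence (\ref{main}) holds for $L=I$ with $S$ in place of $\Av\,\ind_{\GG}h_\tau$. In particular $\tr S\ge1/2$, after decreasing $\eps_0$ and increasing $n_0$ if necessary. Part a) now follows from the identity
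\begin{equation}\label{ratio}
\wG-\oG=\frac{S-S^\circ-\oG\,\tr(S-S^\circ)}{\tr S}.
\end{equation}

Suppose now that $\eps=0$. By (\ref{emp}), $\|LY_s\|^2\le C\log n$ throughout the main sample. So $u=V_iY_i-V_jY_j$ satisfies $\|Lu\|^2\le C(V_i^2+V_j^2)\log n$. On $\mathcal E_2$ it also satisfies $|u|_A^2\ge(V_i^2+V_j^2)/2$. The same holds for $v$. Hence $\|h_\tau\|_L\le C\log n$ for every eligible triple, good or not. By Lemma 2, $S$ and $\Av\,\ind_{\GG}h_\tau$ differ in a fraction at most $a+7a^2$ of their terms. Therefore
\[
\|S-\Av\,\ind_{\GG}h_\tau\|_L\le Ca\log n\le C\delta_n .
\]
Part b) follows from (\ref{main}) and (\ref{ratio}), since $\|\oG\|_L\le C$ by (\ref{emp}). \qedd

\pf{Proof of Corollary 3.1.} By Theorem 3.1, $\sqrt n(\wG-\oG)=o_{\Prob}(1)$ in both cases. In the first case,
\[
\oG-\Gamma=\frac1{\tr S^\circ}\,\frac1n\sum_{i=1}^n\psi(Y_i),
\]
with $\tr S^\circ\to1$ in probability, and the central limit theorem in $\FF$ applies. In the second case, write $Y_{n,i}=\Gamma_n^{1/2}\xi_i$ and $Y_i=\Gamma^{1/2}\xi_i$, with the same Gaussian white noises $\xi_i$. The Powers--St{\o}rmer inequality $\|\Gamma_n^{1/2}-\Gamma^{1/2}\|_{\FF}^2\le\|\Gamma_n-\Gamma\|_1$ shows that $Y_{n,i}\to Y_i$ in $L^4$. So the centred summands $Y_{n,i}\otimes Y_{n,i}-\|Y_{n,i}\|^2\Gamma_n$ converge to $\psi(Y_i)$ in $L^2$, and the limit is unchanged. \qedd

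\pf{Proof of Theorem 3.2.} Part a) follows from Corollary 3.1, after absorbing the trace into the scales. It also gives the equality in c).

For the lower bounds, enlarge the experiment by revealing $\mu$, the $V_i$ and any auxiliary randomization. The likelihood ratios are then those of the Gaussian sample $Y_1,\dots,Y_n$, and each depends on finitely many of the scores $\xi_k=\lambda_k^{-1/2}\langle Y,\phi_k\rangle$. So the family is locally asymptotically normal, with score functions
\[
\sigma_H=\frac12\Big(\sum_{j,k}H_{jk}\xi_j\xi_k-\tr H\Big).
\]
A direct computation gives
\[
\lim_{n\to\infty}\sqrt n\,(\Gamma_{n,H}-\Gamma)=\Gamma^{1/2}H\Gamma^{1/2}-\tr(\Gamma H)\,\Gamma=\E[\psi(Y)\sigma_H].
\]
For each $\Upsilon\in\FF$, the variable $\langle\psi(Y),\Upsilon\rangle_{\FF}$ is a centred quadratic form in the $\xi_k$. It therefore belongs to the $L^2$ closure of $\{\sigma_H\}$, which means that $\psi$ is the efficient influence function. In a locally asymptotically normal family, the convolution and local minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5) assert b) and c) for the centred Gaussian element that has the covariance of the efficient influence function. \qedd

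\pf{Proof of Proposition 3.1.} a) Take $\mu=0$, and let $g(y)=\langle y,\phi_1\rangle\langle y,\phi_2\rangle$. Then $\langle\oG\phi_1,\phi_2\rangle=n^{-1}\sum_ig(Y_i)+O_{\Prob}(1/n)$. Given the $X_i$, let $Y_i'$ be conditionally independent copies of the $Y_i$. An estimator with the stated property would be within $o_{\Prob}(n^{-1/2})$ of both oracles. This would force $n^{-1/2}\sum_i\{g(Y_i)-g(Y_i')\}\to0$ in probability. The summands are i.i.d., centred and square integrable, so $g(Y)=g(X)/V^2$ would be a function of $X$. But given $V$, the element $X$ has a positive density on the finite--dimensional range of $\Gamma$. Hence the law of $V$ given $X$ is equivalent to the law of $V$, and so is non--degenerate. As $g(X)\ne0$ almost surely, this is a contradiction.

b) Let $\phi$ be a unit vector, and let $Y'$ be a centred Gaussian element orthogonal to $\phi$, with a covariance operator of trace $1/2$ and infinite rank. Consider $X=\zeta\phi/\sqrt2+Y'$, with $\zeta$ independent of $Y'$. In the first model $\zeta$ is a random sign. In the second, this sign is multiplied by $\sqrt{\log(1/\eps)}$ with probability $\eps/2$. After standardization both models satisfy \textbf{A.2} with $\kappa=2$. Their shape operators have $\langle\Gamma\phi,\phi\rangle$ equal to $1/2$ and $\sigma^2/(1+\sigma^2)$, where $\sigma^2=1+\eps\{\log(1/\eps)-1\}/2$. These values differ by at least $\eps\log(1/\eps)/20$.

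Draw a clean sample from the second model. By Markov's inequality, at most $\eps n$ signs are multiplied with probability at least $1/2$. Conditionally on this event, the sample satisfies \textbf{A.1} for the first model. So if the estimator is within $\eps\log(1/\eps)/40$ of the second operator with probability above $3/4$, it is at least that far from the first with conditional probability above $1/4$. \qedd

\pf{Proof of Proposition 4.1.} A simple eigenvalue and its eigenfunction are differentiable functions of a self--adjoint element of $\FF$. Their derivatives at $\Gamma$ give the stated limits (Dauxois \etal, 1982). For Gaussian $Y$,
\begin{equation}\label{entries}
\langle\psi(Y)\phi_j,\phi_k\rangle=\sqrt{\lambda_j\lambda_k}\,\xi_j\xi_k\quad(j\ne k),\qquad
\langle\psi(Y)\phi_j,\phi_j\rangle=\lambda_j\Big(\xi_j^2-\sum_k\lambda_k\xi_k^2\Big),
\end{equation}
which yields the variances. The influence functions of $\widehat\lambda_j$ and $\widehat\phi_j$ are continuous linear images of $\psi$. So the proof of Theorem 3.2 applies to them without change. \qedd

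\pf{Proof of Proposition 4.2.} The sign operator is an average of i.i.d.\ copies of $Y\otimes Y/\|Y\|^2$. Its expectation has eigenfunctions $\phi_k$, with eigenvalues $\lambda_k^S=\lambda_k\E[\xi_k^2/\|Y\|^2]$. Using $x^{-1}=\int_0^\infty e^{-sx}ds$ and $x^{-2}=\int_0^\infty se^{-sx}ds$, we find for $k\ne j$ that
\[
\lambda_j^S-\lambda_k^S=(\lambda_j-\lambda_k)\int_0^\infty\Lambda_{jk}(s)\,ds,\qquad
\E\,\frac{\lambda_j\lambda_k\,\xi_j^2\xi_k^2}{\|Y\|^4}=\lambda_j\lambda_k\int_0^\infty s\,\Lambda_{jk}(s)\,ds .
\]
The entries $(j,k)$ with $k\ne j$ are centred and uncorrelated, by invariance under sign changes of the $\xi_k$. The limit law now follows as in Proposition 4.1.

The function $\Lambda_{jk}$ is the Laplace transform of a non--degenerate positive variable $\chi$, namely $\|Y\|^2$ plus $\lambda_j$ and $\lambda_k$ times independent $\chi_2^2$ variables. Thus $e_{jk}=(\E\chi^{-1})^2/\E\chi^{-2}<1$. Finally, multiply all eigenvalues except $\lambda_1$ by $\delta$, and recall that $e_{jk}$ does not depend on the normalization. Then $\Lambda_{23}(s)=(1+2s\lambda_1)^{-1/2}g(\delta s)$, where $g$ is fixed and decays faster than any power. As $\delta\to0$, the two integrals are of exact orders $\delta^{-1/2}$ and $\delta^{-3/2}$. So $e_{23}$ is of order $\delta^{1/2}$. \qedd

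\pf{Proof of Proposition 4.3.} a) By Corollary 3.1 and the independence of the samples, $(n_1n_2/n)^{1/2}(\wG_1-\wG_2)\convd U+\Theta$. The same holds for the oracles. By (\ref{entries}), $\|U\|_{\FF}^2$ is distributed as $\mathcal U(\lambda)$, where $\lambda=(\lambda_k)$.

It remains to check that the critical values converge. The operator $\wG_i-\oG_i$ has rank at most $2n_i$, so
\[
\|\wG_i-\oG_i\|_1\le\sqrt{2n_i}\,\|\wG_i-\oG_i\|_{\FF}=o_{\Prob}(1).
\]
Also $\|\oG_i-\Gamma\|_1=o_{\Prob}(1)$, by the law of large numbers for trace class operators and the coupling in the proof of Corollary 3.1. So the pooled operator converges to $\Gamma$ in trace norm. Each of its positive eigenvalues converges, and so does their sum. By Scheff\'e's lemma, $\widetilde\lambda\to\lambda$ in $\ell^1$ in probability. Expanding the squares shows that $\E|\mathcal U(\lambda')-\mathcal U(\lambda)|\le C\|\lambda'-\lambda\|_{\ell^1}$ for non--negative sequences with sum one. The distribution function of $\mathcal U(\lambda)$ is continuous and strictly increasing on $(0,\infty)$, so the critical value tends to $u_\alpha$ in probability. The same argument applies to the oracle test. Since $\|U+\Theta\|_{\FF}^2$ has a continuous distribution, a) follows.

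b) Here $\mathcal W_n\to\infty$ in probability. The critical value is bounded, because $\E\,\mathcal U(\lambda')\le5$ for every non--negative $\lambda'$ with sum one. \qedd

\section*{References}
\small
\begin{description}[itemsep=0pt,font=\normalfont]
\item Abdalla, P. and Zhivotovskiy, N. (2022). Covariance estimation: Optimal dimension--free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.
\item Bali, J. L., Boente, G., Tyler, D. E. and Wang, J.--L. (2011). Robust functional principal components: A projection--pursuit approach. \textsl{Ann. Statist.}, 39, 2852--2882.
\item Barthe, F. (1998). On a reverse form of the Brascamp--Lieb inequality. \textsl{Invent. Math.}, 134, 335--361.
\item Boente, G., Rodriguez, D. and Sued, M. (2018). The spatial sign covariance operator: Asymptotic results and applications. arXiv:1804.04210.
\item Boente, G. and Salibi\'an--Barrera, M. (2015). $S$--estimators for functional principal component analysis. \textsl{J. Amer. Statist. Assoc.}, 110, 1100--1111.
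\item Boente, G., Salibi\'an--Barrera, M. and Tyler, D. E. (2014). A characterization of elliptical distributions and some optimality properties of principal components for functional data. \textsl{J. Multivariate Anal.}, 131, 254--264.
\item Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \textsl{Ann. Statist.}, 46, 1932--1960.
\item Dauxois, J., Pousse, A. and Romain, Y. (1982). Asymptotic theory for the principal component analysis of a vector random function: Some applications to statistical inference. \textsl{J. Multivariate Anal.}, 12, 136--154.
\item D\"umbgen, L. (1998). On Tyler's $M$--functional of scatter in high dimension. \textsl{Ann. Inst. Statist. Math.}, 50, 471--491.
\item El Karoui, N. (2009). Concentration of measure and spectra of random matrices: Applications to correlation matrices, elliptical distributions and beyond. \textsl{Ann. Appl. Probab.}, 19, 2362--2405.
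\item Elmerraji, J., Spall, J. C. and D\'iaz, M. (2026). High--dimensional regularization of the spatial sign covariance matrix for robust shape estimation. arXiv:2610.02633.
\item Gervini, D. (2008). Robust functional estimation using the median and spherical principal components. \textsl{Biometrika}, 95, 587--600.
\item Gervini, D. and Yohai, V. J. (2002). A class of robust and fully efficient regression estimators. \textsl{Ann. Statist.}, 30, 583--616.
\item Goes, J., Lerman, G. and Nadler, B. (2020). Robust sparse covariance estimation by thresholding Tyler's $M$--estimator. \textsl{Ann. Statist.}, 48, 86--110.
\item Hallin, M., Oja, H. and Paindaveine, D. (2006). Semiparametrically efficient rank--based inference for shape II. Optimal $R$--estimation of shape. \textsl{Ann. Statist.}, 34, 2757--2789.
\item Kokoszka, P., Stoev, S. and Xiong, Q. (2019). Principal components analysis of regularly varying functions. \textsl{Bernoulli}, 25, 3864--3882.
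\item Kraus, D. and Panaretos, V. M. (2012). Dispersion operators and resistant second--order functional data analysis. \textsl{Biometrika}, 99, 813--832.
\item Locantore, N., Marron, J. S., Simpson, D. G., Tripoli, N., Zhang, J. T. and Cohen, K. L. (1999). Robust principal component analysis for functional data. \textsl{Test}, 8, 1--73.
\item Magyar, A. F. and Tyler, D. E. (2014). The asymptotic inadmissibility of the spatial sign covariance matrix for elliptically symmetric distributions. \textsl{Biometrika}, 101, 673--688.
\item Minasyan, A. and Zhivotovskiy, N. (2023). Statistically optimal robust mean and covariance estimation for anisotropic Gaussians. arXiv:2301.09024.
\item Novikov, G. (2025). Nearly optimal robust covariance and scatter matrix estimation beyond Gaussians. arXiv:2502.06564.
\item Pascal, F., Chitour, Y. and Quek, Y. (2014). Generalized robust shrinkage estimator and its application to STAP detection problem. \textsl{IEEE Trans. Signal Process.}, 62, 5640--5651.
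\item Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub--gaussian concentration. \textsl{Electron. Commun. Probab.}, 18, no.~82.
\item Sun, Y., Babu, P. and Palomar, D. P. (2014). Regularized Tyler's scatter estimator: Existence, uniqueness, and algorithms. \textsl{IEEE Trans. Signal Process.}, 62, 5143--5156.
\item Tyler, D. E. (1987). A distribution--free $M$--estimator of multivariate scatter. \textsl{Ann. Statist.}, 15, 234--251.
\item Tyler, D. E. (2010). A note on multivariate location and scatter statistics for sparse data sets. \textsl{Statist. Probab. Lett.}, 80, 1409--1413.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \textsl{Weak Convergence and Empirical Processes}. Springer.
\item Vershynin, R. (2018). \textsl{High--Dimensional Probability}. Cambridge University Press.
\item Zhang, T., Cheng, X. and Singer, A. (2016). Mar\v cenko--Pastur law for Tyler's $M$--estimator. \textsl{J. Multivariate Anal.}, 149, 114--123.
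\end{description}

\end{document}
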